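# Differential transcendence of p-adic L-functions, and transcendence of Iwasawa series modulo p

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Kubota–Leopoldt $p$-adic zeta function satisfies no algebraic differential equation. The same holds for the $p$-adic $L$-functions of totally real fields, of modular forms of non-critical slope, and of elliptic curves over $\mathbb Q$ at primes of semistable reduction. We also prove that the Iwasawa power series of a Dirichlet character is transcendental modulo $p$. This answers a question of Anglès. It was previously known only under Borel's normality conjecture.

## 1. Introduction

Fix a prime $p$ and embeddings of $\overline{\mathbb Q}$ into $\mathbb C$ and $\mathbb C_p$. Put $q=p$ if $p$ is odd and $q=4$ if $p=2$. Put $\gamma=1+q$ and $\varphi_0=\varphi(q)$. For $x\in\mathbb Z_p^\times$ write
$$x=\omega(x)\langle x\rangle,\qquad \langle x\rangle=\gamma^{t(x)},$$
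where $\omega$ is the Teichmüller character. We write power series in $T$ as functions of $X=1+T$.

### Differential equations

Hilbert stated in 1900 that the Riemann zeta function satisfies no algebraic differential equation. Ostrowski [Os] proved this for a large class of Dirichlet series. These arguments do not transfer to $p$-adic $L$-functions, because interpolation relates the values of the complex and $p$-adic functions but not their derivatives.

In connection with Hilbert's statement, Hu and Kim [HK] found differential equations of infinite order for some $p$-adic zeta functions. I know of no earlier result excluding algebraic differential equations of finite order for any $p$-adic $L$-function.

**Theorem A.** *Let $p$ be any prime, and let $\mathcal L(s)$ be one of the following.*

1. *The Deligne–Ribet function $L_p(s,\chi)$, where $\chi$ is a totally even Hecke character of finite order of a totally real field.*
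2. *Any branch $\int_{\mathbb Z_p^\times}\omega^i(x)\langle x\rangle^{s-1}\,d\mu_{h,\alpha}$ of the $p$-adic $L$-function of a cuspidal newform $h$ of weight $w\ge2$. Here $\alpha$ is a root of the Hecke polynomial at $p$ with $v_p(\alpha)<w-1$.*

*Then $s,\mathcal L,\mathcal L',\mathcal L'',\dots$ are algebraically independent over $\mathbb C_p$.*

Case 1 contains every nonzero Kubota–Leopoldt function. Case 2 contains every elliptic curve over $\mathbb Q$, at every prime of ordinary, supersingular or multiplicative reduction.

### Reduction modulo p

Let $\theta$ be an even primitive Dirichlet character of the first kind, meaning that $pq$ does not divide its conductor. Its Iwasawa series $F_\theta$ is defined by
$$F_\theta(\gamma^s)=\tfrac12L_p(-s,\theta).$$
It has a reduction $\overline F_\theta\in\mathbb F((T))$, where $\mathbb F=\overline{\mathbb F}_p$. A pole occurs only for $\theta=1$. Let
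$$\Omega=\mathbb F(X^a:a\in\mathbb Z_p)\supset \mathbb F(T)$$
be the field of pseudo-rational functions. The previously known results are as follows.

- Ferrero and Washington [FW] proved that $\overline F_\theta\ne0$.
- Sinnott [Si] proved that $\overline F_\theta\notin\mathbb F(T)$.
- Anglès [An] proved that $\overline F_\theta\notin\Omega$ for odd $p$. He asked whether $\overline F_\theta$ is algebraic over the rational function field, and suspected that it is not.
- Anglès and Ranieri [AR] proved that $1$ and suitable families of the $\overline F_\theta$ are linearly independent over $\Omega$.
- Sun [Su] deduced transcendence from Borel's conjecture that irrational algebraic $p$-adic integers are normal.

**Theorem B.** *Let $p$ be any prime. Let $\theta$ run through a finite set of even characters of the first kind whose reductions, viewed as $\mathbb F^\times$-valued characters to a common modulus, are distinct. Then $1$ and all the series*
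$$\overline F_\theta(X^a)\qquad(a\in\mathbb Z_p\setminus\{0\})$$
*are linearly independent over $\Omega$. In particular, every $\overline F_\theta$ is transcendental over $\Omega$, and hence over $\mathbb F(T)$.*

### Method

We use two root-of-unity devices, the first from the work of Furusho, Komori, Matsumoto and Tsumura [FKMT].

The first removes the pole of a zeta function by summing its twists by the nontrivial $c$-th roots of unity. This also splits its measure into geometric measures, an idea going back to Mazur and Koblitz. The second cuts a $p$-adic function into *partial* functions by averaging over $p$-power roots of unity; a similar cut modulo $p$ appears in [FKMT].

We cut modulo $p^a$ and let $a\to\infty$. In characteristic zero, a differential equation forces products of the partial functions to span a small space. Their complex values, however, isolate individual Dirichlet coefficients, so they span a large space. In characteristic $p$, the rescaled partial functions converge along subsequences to sums of geometric series, which can be separated by their poles.

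### Notation

Let $Z_n$ be the set of roots of unity of exact order $p^n$. For $\zeta\in\mu_{p^\infty}$ put $\psi_\zeta(x)=\zeta^{t(x)}$. If $\zeta\in Z_n$ and $n\ge1$, this is an even Dirichlet character of conductor $qp^n$. We write $\mathbb E$ for an average and $e(x)=e^{2\pi ix}$.

For distinct positive integers $k,l$ prime to $p$,
$$t(k)\equiv t(l)\pmod{p^a}\quad\Longrightarrow\quad\max(k,l)>p^{a/\varphi_0},\tag{1}$$
because the congruence gives $k^{\varphi_0}\equiv l^{\varphi_0}\pmod{p^a}$.

## 2. A p-adic analogue of Ostrowski's criterion

Let $K/\mathbb Q_p$ be finite, and let $f=\sum c_jT^j\in K[[T]]$ converge for $|T|_p<1$. Put
$$r_n=p^{-1/\varphi(p^n)},\qquad \|f\|_n=\max_j|c_j|_p\,r_n^j.$$
This norm is multiplicative, and $|f(\zeta)|_p\le\|f\|_n$ for $\zeta\in Z_n$.

**Theorem 2.1.** *Assume the following.*

**(H1)** *There is $C>1$ such that $\|f\|_n\le C^n$ for all $n\geq1$.*

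**(H2)** *There are a number field $E$ and positive integers $D_n\le C^n$ with the following property. For large $n$ and $\zeta\in Z_n$, the number $D_nf(\zeta)$ is an algebraic integer of $E(\zeta)$, and all its complex conjugates have modulus at most $C^n$.*

**(H3)** *For large $n$ and $\zeta\in Z_n$ there is a factorization $f(\zeta)=\varepsilon(\zeta)L(\zeta)$ in $\mathbb C$ with $\varepsilon(\zeta)\ne0$. If $a$ is large and $n\ge3a$, then $\rho\mapsto\varepsilon(\rho\zeta)/\varepsilon(\zeta)$ is a character of $\mu_{p^a}$.*

**(H4)** *There are $\delta\in(0,1]$ and complex numbers $A_k$, for $p\nmid k$, with the following property. Put*
$$P_k(\zeta)=\mathbb E_{\rho\in\mu_{p^a}}\,\psi_\rho(k)L(\rho\zeta).$$
*For each integer $M\ge3$, with $n=Ma$ and $a\to\infty$, we have, uniformly for $k\le p^{\delta a}$,*
$$\mathbb E_{\zeta\in Z_n}\left|P_k(\zeta)-A_k\overline{\psi_\zeta}(k)\right|^2\ll_M p^{-\delta a}.$$

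**(H5)** *There are $B\ge1$ and a set $S$ of pairwise coprime integers greater than $1$ and prime to $p$, such that $|A_k|\ge k^{-B}$ for $k\in S$ and $\#(S\cap[1,x])\ge x^{1/B}$ for large $x$.*

*Then $f,f',f'',\dots$ are algebraically independent over $\mathbb C_p$.*

Suppose for the rest of this section that these derivatives are dependent. A polynomial relation among them is a solution of a linear system with coefficients in $K$. They are therefore dependent over $K$.

**Lemma 2.2.** *Let $V_J$ be the $K$-span of the products $X^if^{(j_1)}\cdots f^{(j_d)}$ with $0\le i,d,j_1,\dots,j_d\le J$. There is an integer $\kappa\geq1$ such that $\dim_KV_J\le J^\kappa$ for all $J\ge2$.*

*Proof.* Take a relation $P(f,\dots,f^{(r)})=0$ with $r$ minimal, and then with minimal degree in the last variable $y_r$. The series $G=(\partial P/\partial y_r)(f,\dots,f^{(r)})$ is nonzero. Differentiating the relation shows that the finitely generated algebra
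$$K[X,f,\dots,f^{(r)},1/G]$$
is stable under differentiation.

Each differentiation raises the degree in these generators by a bounded amount. So $f^{(j)}$ has degree $O(j+1)$, and the elements of $V_J$ have degree $O(J^2)$. Counting monomials proves the lemma. ∎

For $b\in\mathbb Z/p^a\mathbb Z$, define the partial function
$$f_b(X)=\mathbb E_{\rho\in\mu_{p^a}}\,\rho^{-b}f(\rho X).$$
The next lemma combines the box principle with Liouville's inequality, as in classical transcendence proofs. Its point is that the exponent does not depend on $d$ or $M$.

**Lemma 2.3.** *Fix $d\ge1$ and $M\ge3$, and put $n=Ma$. For large $a$, the functions*
$$Z_n\to\mathbb C,\qquad \zeta\mapsto f_{b_1}(\zeta)\cdots f_{b_d}(\zeta)$$
*span a complex vector space of dimension less than $R=p^{(2\kappa+2)a}$.*

*Proof.* The constants $C_1,C_2$ below may depend on $d$ and $M$, but not on $a$.

*Approximation.* Taylor's formula gives
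$$f_b=\sum_{j\ge0}e_{b,j}\,X^j\frac{f^{(j)}}{j!},\qquad e_{b,j}=\mathbb E_\rho\,\rho^{-b}(\rho-1)^j\in\mathbb Q.$$
We have
$$|e_{b,j}|_p\le p^ar_a^j,\qquad \|f^{(j)}/j!\|_n\le C^nr_n^{-j},\qquad r_a/r_n\le p^{-1/(2p^a)}.$$
Truncate each series at $j=p^{2a}$. Every product $F=f_{b_1}\cdots f_{b_d}$ then has an approximation $F^*\in V:=V_{dp^{2a}}$ with
$$\|F^*\|_n\le C_1^a,\qquad \|F-F^*\|_n\le C_1^a\,p^{-p^a/2}.$$

*A small linear combination.* The ball $\mathcal B=\{G\in V:\|G\|_n\le C_1^a\}$ is a free $\mathbb Z_p$-module of rank $\dim_{\mathbb Q_p}V\ll_d p^{2\kappa a}$. Hence
$$\log\#\bigl(\mathcal B/p^{p^a}\mathcal B\bigr)\ll_d p^{(2\kappa+1)a}=o(R).$$
Take any $R$ products $F_1,\dots,F_R$. For large $a$, two of the $2^R$ subset sums of the $F_i^*$ agree modulo $p^{p^a}\mathcal B$. We obtain $G=\sum\epsilon_iF_i$, with $\epsilon_i\in\{0,\pm1\}$ not all zero, such that
$$\|G\|_n\le C_1^a\,p^{-p^a/2}.\tag{2}$$

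*Vanishing.* Let $\zeta\in Z_n$. For $\rho\in\mu_{p^a}$ we have $\rho\zeta\in Z_n$. By (H2), the number $\beta=(p^aD_n)^dG(\zeta)$ is an algebraic integer of $E(\zeta)$, and its conjugates have modulus at most $C_2^a$.

The degree of $E(\zeta)$ is at most $[E:\mathbb Q]\varphi(p^n)$. Its local degree at our place above $p$ is at least $\varphi(p^n)$. If $\beta\ne0$, its norm is a nonzero integer, so
$$1\le|N\beta|\,|N\beta|_p\le\bigl(C_2^{a[E:\mathbb Q]}\,|\beta|_p\bigr)^{\varphi(p^n)}.$$
This contradicts (2) for large $a$. Thus $G$ vanishes on $Z_n$, and any $R$ products are linearly dependent there. ∎

*Proof of Theorem 2.1.* Put $\eta=\delta/(4B+2)$. Choose $d$ with $d\eta/B>2\kappa+3$. Put
$$M=d\varphi_0+3,\qquad n=Ma,\qquad S_a=S\cap[1,p^{\eta a}].$$
For each $d$-element subset $I\subset S_a$, define functions on $Z_n$ by
$$u_I(\zeta)=\prod_{k\in I}\frac{P_k(\zeta)}{A_k},\qquad v_I(\zeta)=\overline{\psi_\zeta}\Bigl(\prod_{k\in I}k\Bigr).$$

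*Upper bound.* By (H3), $\varepsilon(\rho\zeta)=\varepsilon(\zeta)\rho^{c(\zeta)}$ for some $c(\zeta)\in\mathbb Z/p^a\mathbb Z$. Therefore
$$P_k(\zeta)=\varepsilon(\zeta)^{-1}f_{c(\zeta)-t(k)}(\zeta).$$
Apply Lemma 2.3 on each fibre of $c$. There are at most $p^a$ fibres, so
$$\dim\operatorname{span}\{u_I\}\le p^{(2\kappa+3)a}.\tag{3}$$

*Lower bound.* The integers $\prod_{k\in I}k$ are distinct and at most $p^{ad}$. By (1), their images under $t$ are distinct modulo $p^{n-1}$. Since $\mathbb E_{\zeta\in Z_n}\zeta^j=0$ unless $p^{n-1}\mid j$, the $v_I$ are orthonormal in $L^2(Z_n)$ for the uniform probability measure.

By (H4) and (H5),
$$\mathbb E_{\zeta\in Z_n}\sum_{k\in S_a}\left|\frac{P_k(\zeta)}{A_k}-\overline{\psi_\zeta}(k)\right|^2\ll p^{(2B+1)\eta a-\delta a}=p^{-\delta a/2}.$$
Let $\mathcal G\subset Z_n$ be the set on which the inner sum is at most $p^{-\delta a/4}$. It has density $1-o(1)$. Since $d$ is fixed, $\|1_{\mathcal G}u_I-v_I\|_{L^2}=o(1)$ uniformly in $I$.

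Let $\Pi$ be the orthogonal projection onto the span of the functions $1_{\mathcal G}u_I$. Bessel's inequality gives
$$\dim\operatorname{span}\{u_I\}\ge\operatorname{rank}\Pi\ge\sum_I\|\Pi v_I\|_{L^2}^2\ge\frac12\binom{\#S_a}{d}\gg p^{ad\eta/B}.$$
This contradicts (3) as $a\to\infty$. ∎

**Passing to the variable $s$.** In both applications, $f(\gamma^s)$ is an exponential polynomial times $\mathcal L(s_0\pm s)$, for an integer $s_0$.

Suppose that $\mathcal L$ satisfies an algebraic differential equation over $\mathbb C_p(s)$. Then $s$ and the derivatives of $\mathcal L$ generate a field of finite transcendence degree. This remains true after adjoining finitely many exponentials. By the chain rule, the $f^{(j)}$ are then algebraically dependent. To prove Theorem A, it therefore suffices to verify (H1)–(H5).

## 3. Proof of Theorem A for totally real fields

Let $F$ be the field, of degree $g$ and discriminant $D_F$. We regard Dirichlet characters as characters of $F$ through the norm. Fix a prime ideal $\mathfrak c$ coprime to $p$ and to the conductor of $\chi$. We use three standard results.

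**(a)** [DR, CN] There is a power series $f$, with bounded coefficients in a finite extension of $\mathbb Q_p$, such that for $\zeta\in\mu_{p^\infty}$
$$f(\zeta\gamma^s)=\bigl(1-(\chi\psi_\zeta)(\mathfrak c)\langle N\mathfrak c\rangle^{s+2}\bigr)L_p(-1-s,\chi\psi_\zeta).$$

**(b)** (Siegel–Klingen; [DR, CN].) Let $F'/F$ be finite abelian. The values at $-1$ of its partial zeta functions, with the ramified primes omitted, lie in $w_2(F')^{-1}\mathbb Z$. Here $w_2(F')$ is the largest integer $r$ such that $\operatorname{Gal}(F'(\mu_r)/F')$ is killed by $2$.

**(c)** [De, Lemme 4.16] Let $\xi_v$ be a ramified character of $F_v^\times$. There is $c_v\in F_v^\times$ such that the local root numbers satisfy $W(\xi_v\sigma)=\sigma(c_v)W(\xi_v)$ whenever the conductor exponent of $\sigma$ is at most half that of $\xi_v$. A formula of the same shape holds for arbitrary $\xi_v$ and unramified $\sigma$.

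Fact (a) gives (H1). Put $\xi=\chi\omega^{-2}$, which is totally even.

For $v\mid p$ and $j\ge2$, the logarithm shows that the norm maps $1+p^j\mathcal O_v$ onto $1+p^j\operatorname{Tr}(\mathcal O_v)$. So, for $\zeta\in Z_n$, the conductor exponents of $\psi_\zeta$ and $\xi\psi_\zeta$ at $v$ are
$$e_vn+O(1),\tag{4}$$
where $e_v$ is the ramification index. For large $n$ the Euler factors above $p$ are therefore trivial, and
$$f(\zeta)=\bigl(1-(\xi\psi_\zeta)(\mathfrak c)N\mathfrak c^2\bigr)L(-1,\xi\psi_\zeta).$$
If $\mathfrak f_\zeta$ is the conductor of $\xi\psi_\zeta$, the functional equation reads
$$L(-1,\xi\psi_\zeta)=(-2\pi^2)^{-g}(D_FN\mathfrak f_\zeta)^{3/2}\,W(\xi\psi_\zeta)\,L(2,\overline{\xi\psi_\zeta}).\tag{5}$$

**(H2).** By (b), the conjugates of $L(-1,\xi\psi_\zeta)$ are the corresponding values for the conjugate characters. By (4) and (5), they have size at most $p^{O(n)}$.

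All the characters $\xi\psi_\zeta$ with $\zeta\in Z_n$ factor through one field $F'_n$ of degree $O(p^n)$. Take $D_n=w_2(F'_n)$, which is divisible by $w_2$ of every subfield. The group $(\mathbb Z/D_n\mathbb Z)^\times$ has a subgroup of index $O(p^n)$ that is killed by $2$. Its $2$-torsion subgroup has index $\gg D_n^{1/2}$. Hence $D_n\ll p^{2n}$.

**(H3).** Write $f(\zeta)=\varepsilon(\zeta)L(\zeta)$, where
$$\varepsilon(\zeta)=-(\xi\psi_\zeta)(\mathfrak c)\,N\mathfrak c^2\,(-2\pi^2)^{-g}(D_FN\mathfrak f_\zeta)^{3/2}\,W(\xi\psi_\zeta),$$
$$L(\zeta)=\sum_{p\nmid k}A_k\overline{\psi_\zeta}(k),\qquad A_k=k^{-2}\sum_{N\mathfrak a=k,\ \mathfrak c\nmid\mathfrak a}\overline\xi(\mathfrak a).$$
Let $a$ be large, $n\ge3a$ and $\rho\in\mu_{p^a}$. By (4), we have $\mathfrak f_{\rho\zeta}=\mathfrak f_\zeta$, and (c) applies to the twist by $\psi_\rho$ at each $v\mid p$. The character $\psi_\rho$ is unramified at the other finite places and trivial at infinity. Thus $\varepsilon(\rho\zeta)/\varepsilon(\zeta)$ is a product of characters of $\rho$.

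**(H4).** Orthogonality gives
$$P_k(\zeta)=\sum_{t(l)\equiv t(k)\ (p^a)}A_l\overline{\psi_\zeta}(l).$$
Take $\delta=1/(2\varphi_0)$ and $k\le p^{\delta a}$. By (1), every term other than $l=k$ has $l>p^{a/\varphi_0}$. Since $A_l\ll l^{-3/2}$, these terms contribute $O(p^{-\delta a})$.

**(H5).** Let $S$ be the set of sufficiently large rational primes that split completely in the field cut out by $\xi$. It has positive density among the primes, and $A_\ell=g\ell^{-2}$ for $\ell\in S$.

This proves case 1. ∎

## 4. Proof of Theorem A for modular forms

Let $h=\sum\lambda(k)e(kz)$ have level $N$ and character $\chi$. Let $N_0$ be the prime-to-$p$ part of $N$, and let $\chi_p$ be the $p$-component of $\chi$. Put $\vartheta=\omega^{i-w+2}$ and
$$f(X)=\int_{\mathbb Z_p^\times}\vartheta(x)\,x^{w-2}X^{t(x)}\,d\mu_{h,\alpha}.$$
Then $f(\gamma^s)=\mathcal L(s+w-1)$. For $\zeta\in Z_n$ put $\psi=\vartheta\psi_\zeta$. Its conductor is $Q=qp^n=p^\nu$.

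We use the construction in [MTT, Chapter I, §§10–14]. The Taylor coefficients of $f$ lie in a finite extension of $\mathbb Q_p$ and grow at most polynomially. For $n\geq 1$,
$$f(\zeta)=\alpha^{-\nu}\sum_{u\bmod Q}\psi(u)[u/Q]=C_h\,\frac{\alpha^{-\nu}Q^{w-1}}{\tau(\overline\psi)}\,L(h\otimes\overline\psi,w-1).\tag{6}$$
Here $\tau$ is the Gauss sum, and $C_h\ne0$ depends only on $h$ and the branch. The number $[u/Q]$ is the algebraically normalized modular symbol, of the appropriate sign, attached to the path $\{\infty,-u/Q\}$ and the polynomial $(Qz+u)^{w-2}$.

Put
$$L(\zeta)=L(h\otimes\overline\psi,w-1),\qquad A_k=\lambda(k)\overline\vartheta(k)k^{1-w},$$
and let $\varepsilon(\zeta)$ be the remaining factor in (6).

**(H1).** This follows from the polynomial growth of the coefficients.

**(H2).** Use Manin's continued fraction method. For $0<u<Q$, the path $\{\infty,-u/Q\}$ is a sum of $O(\log Q)$ translates of $\{0,\infty\}$ by matrices in $\mathrm{SL}_2(\mathbb Z)$ with entries $O(Q)$. So $[u/Q]$ is an integer combination of finitely many fixed algebraic numbers, with coefficients of size at most $Q^{O(1)}$. Since $\alpha$ is a fixed nonzero algebraic number, (6) gives (H2).

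**(H5).** For primes $\ell\nmid pN$ we have $\lambda(\ell)^2-\lambda(\ell^2)=\chi(\ell)\ell^{w-1}$. Hence $|\lambda(k)|\ge1$ for some $k\in\{\ell,\ell^2\}$. Let $S$ contain one such $k$ for each $\ell$.

**(H3).** Put $m=qp^a$. For large $a$ and $n\ge3a$ we have $m^2\mid Q$. Every primitive character $\psi$ modulo $Q$ determines a unit $c=c_\psi$ modulo $m$ by
$$\psi(1+xQ/m)=e(cx/m).$$
Let $\sigma$ be a character modulo $m$. In the sum $\tau(\overline{\psi\sigma})=\sum_u\overline{\psi\sigma}(u)e(u/Q)$, substitute $u\mapsto u(1+xQ/m)$ and average over $x$ modulo $m$. Only the terms with $u\equiv c\pmod m$ survive. Hence
$$\tau(\overline{\psi\sigma})=\overline\sigma(c)\,\tau(\overline\psi).\tag{7}$$
Thus $\varepsilon(\rho\zeta)/\varepsilon(\zeta)=\psi_\rho(c)$, which proves (H3).

**(H4).** We use an unbalanced approximate functional equation, as in Rohrlich's work [Ro].

For large $Q$ and primitive $\psi$ modulo $Q$, the twist $h\otimes\overline\psi$ is a newform of level $N_0Q^2$. Its root number $W_\psi$ equals
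$$\overline\psi(N_0)\,\tau(\overline\psi)\,\tau(\overline\psi\chi_p)/Q$$
times a factor depending only on $h$, $Q$ and $\psi(-1)$. See [AL] or [JL, Proposition 3.8]. For large $a$, the character $\chi_p$ is trivial on $1+(Q/m)\mathbb Z_p$. So (7) gives
$$W_{\psi\psi_\rho}=\overline{\psi_\rho}(N_0c^2)\,W_\psi.\tag{8}$$

Put
$$R=\frac{Q\sqrt{N_0}}{2\pi},\qquad Y=\sqrt m,\qquad V(x)=e^{-x}\sum_{j=0}^{w-2}\frac{x^j}{j!}.$$
Splitting the Mellin integral and applying the functional equation gives
$$L(h\otimes\overline\psi,w-1)=\sum_l\beta_l\overline\psi(l)+W_\psi\sum_l\beta_l^*\psi(l),$$
where
$$\beta_l=\frac{\lambda(l)}{l^{w-1}}V\Bigl(\frac l{RY}\Bigr),\qquad \beta_l^*=\frac{R^{2-w}}{(w-2)!}\,\frac{\overline{\lambda(l)}}{l}\,e^{-lY/R}.$$
Below, $\epsilon>0$ is arbitrarily small and may change from line to line. By Deligne's bound $\lambda(l)\ll l^{(w-1)/2+\epsilon}$, both sequences are
$$\ll Q^\epsilon\, l^{-1/2}e^{-l/U},\tag{9}$$
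with $U\asymp QY$ for $\beta$ and $U\asymp Q/Y$ for $\beta^*$.

Take $\delta=1/(2\varphi_0)$ and $k\le p^{\delta a}$. By (8) and orthogonality,
$$P_k(\zeta)=\beta_k\overline\psi(k)+\sum_{\substack{t(l)\equiv t(k)\ (p^a)\\ l\ne k}}\beta_l\overline\psi(l)+W_\psi\sum_{t(l)\equiv t(N_0c^2/k)\ (p^a)}\beta_l^*\psi(l).\tag{10}$$
Since $|V(x)-1|\le x$, the first term is $A_k\overline{\psi_\zeta}(k)+O(k/Q)$. Each congruence in (10) describes $\varphi_0$ residue classes modulo $m$.

We need the following estimate. Let $m\mid H\mid Q$, and let $\mathcal C$ be a coset of the group of characters modulo $H$ in the group of characters modulo $Q$. For any sequence $(y_l)$ satisfying (9),
$$\mathbb E_{\psi\in\mathcal C}\Bigl|\sum_{\substack{l\equiv b\ (m)\\ l\ge l_0}}y_l\psi(l)\Bigr|^2\ll Q^\epsilon\Biggl(\ \sum_{\substack{u\equiv b\ (m)\\ l_0\le u\le H}}\frac1u+\frac U{mH}\Biggr).\tag{11}$$
Indeed, by orthogonality the left side is at most
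$$\sum_{\substack{1\le u\le H\\u\equiv b\ (m)}}\Bigl(\sum_{\substack{l\equiv u\ (H)\\ l\ge l_0}}|y_l|\Bigr)^2.$$
The inner sum is $\ll Q^\epsilon(u^{-1/2}1_{u\ge l_0}+U^{1/2}/H)$, and there are $H/m$ values of $u$. This proves (11).

We now bound the mean squares of the two sums in (10). At the cost of a constant factor, we may average over all primitive characters modulo $Q$.

For the first sum, enlarge the average further to all characters modulo $Q$, and apply (11) with $H=Q$. By (1), we may take $l_0=p^{a/\varphi_0}$. The mean square is
$$\ll Q^\epsilon\bigl(p^{-a/\varphi_0}+Y/m\bigr).$$

For the second sum, first fix $c$. The characters with $c_\psi=c$ form a coset of the characters modulo $H=Q/m$. Apply (11) with $l_0=1$ and $b\equiv\eta N_0c^2/k$, for each $\eta\in\mu_{\varphi_0}\subset\mathbb Z_p^\times$. Then average over $c\in(\mathbb Z/m\mathbb Z)^\times$. For fixed $\eta$, each $b$ arises from at most four values of $c$. The mean square is therefore
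$$\ll Q^\epsilon\Bigl(\frac{\log Q}m+\frac1Y\Bigr).$$

Since $\varphi_0\ge2$, both bounds are $\ll Q^\epsilon p^{-a/\varphi_0}$. For $n=Ma$ and $\epsilon$ small in terms of $M$, this is $\ll_M p^{-\delta a}$. This proves (H4) and completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

In this section, a measure is a finitely additive function on the compact open subsets of $\mathbb Z_p$. The transform $\mu\mapsto\int X^x\,d\mu(x)$ identifies $\mathbb F$-valued measures with $\mathbb F[[T]]$. It sends the Dirac mass at $b$ to $X^b$.

For a root of unity $z\ne1$ of order prime to $p$, the geometric measure used in [FKMT] is
$$\mathfrak m_z(j+p^N\mathbb Z_p)=\frac{z^j}{1-z^{p^N}}\qquad(0\le j<p^N).$$
The same formula defines an $\mathbb F$-valued measure for every $z\in\mathbb F\setminus\{0,1\}$. Its transform is $1/(1-zX)$. For compact open $V\subset\mathbb Z_p$, the definition gives
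$$\mathfrak m_z(j+p^NV)=z^j\,\mathfrak m_{z^{p^N}}(V)\qquad(0\le j<p^N).\tag{12}$$

### 5.1. Independence under analytic changes of variable

The following is a nonlinear, local version of Sinnott's independence lemma [Si, Proposition 1].

**Lemma 5.1.** *Let $g_1,\dots,g_r$ be $\mathbb Z_p$-valued functions, analytic near $y\in\mathbb Z_p$. Assume that the derivatives $g_i'(y)$ are nonzero and have pairwise irrational ratios. Suppose that a finite sum, with $z\in\mathbb F\setminus\{0,1\}$ and $\kappa_{i,z}\in\mathbb F$, satisfies*
$$\sum_{i,z}\kappa_{i,z}\,\mathfrak m_z(g_i(V))=0$$
*for every compact open $V$ in some neighbourhood of $y$. Then all $\kappa_{i,z}$ are zero.*

*Proof.* Write $g_i'(y)=p^{w_i}/u_i$ with $u_i\in\mathbb Z_p^\times$. For large $n$, the map
$$v\mapsto\frac{g_i(y+p^nv)-g_i(y)}{p^ng_i'(y)}$$
is an isometry of $\mathbb Z_p$ onto itself, congruent to the identity modulo $p^{n-O(1)}$. So for each compact open $V\subset\mathbb Z_p$ and all large $n$,
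$$g_i(y+p^nV)=g_i(y)+p^{n+w_i}u_i^{-1}V.$$

Write $g_i(y)=j_{i,n}+p^{n+w_i}\beta_{i,n}$, where $j_{i,n}$ is an integer in $[0,p^{n+w_i})$ and $\beta_{i,n}\in\mathbb Z_p$. Pass to a subsequence of $n$ along which each $\beta_{i,n}$ tends to a limit $\beta_i$, and along which all the elements
$$s_{i,z}=z^{j_{i,n}},\qquad z_i=z^{p^{n+w_i}}$$
are constant. This is possible because $\mathbb Z_p$ is compact and each $z$ has finite order. For fixed $i$, the map $z\mapsto z_i$ is injective.

By (12), for every compact open $V\subset\mathbb Z_p$,
$$\sum_{i,z}\kappa_{i,z}s_{i,z}\,\mathfrak m_{z_i}(\beta_i+u_i^{-1}V)=0.$$
Taking transforms gives
$$\sum_{i,z}\kappa_{i,z}s_{i,z}\,\frac{X^{-u_i\beta_i}}{1-z_iX^{u_i}}=0.\tag{13}$$

Let $\mathcal M\subset\mathbb Z_p$ be the subgroup generated by the $u_i$ and the $u_i\beta_i$. It is free of finite rank, and its group algebra embeds in $\mathbb F[[T]]$.

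Fix a pair $(i,z)$. Since $\mathbb F^\times$ is divisible, there is a homomorphism $\phi:\mathcal M\to\mathbb F^\times$ with $\phi(u_i)=z_i^{-1}$. Since $u_j/u_i\notin\mathbb Q$ for $j\ne i$, there is a homomorphism $\ell:\mathcal M\to\mathbb Z$ with $\ell(u_i)=0$ and $\ell(u_j)\ne0$ for all $j\ne i$.

The homomorphism $\mathbb F[\mathcal M]\to\mathbb F[Y^{\pm1}]$ given by $X^v\mapsto\phi(v)Y^{\ell(v)}$ kills the denominator indexed by $(i,z)$ and no other. Clear denominators in (13) and apply this homomorphism. Only the term $(i,z)$ remains, so $\kappa_{i,z}=0$. ∎

### 5.2. Removing the pole

Write each character as $\theta=\chi\omega^{j+1}$, where $\chi=\chi_\theta$ is primitive of conductor prime to $p$, and $j=j_\theta$. Choose $c>1$ prime to $p$ and to all the conductors. Define a rational function by its expansion at $X=0$:
$$R_\chi(X)=\sum_{\substack{\xi^c=1\\ \xi\ne1}}\ \sum_{n\ge0}\chi(n)\xi^nX^n=\sum_{n\ge0}\chi(n)\,(c\,1_{c\mid n}-1)\,X^n.\tag{14}$$
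Expanding $\chi$ in additive characters shows that $R_\chi$ is the transform of a measure $\mu_\chi$ that is a $p$-integral linear combination of the $\mathfrak m_z$. The coefficients in (14) are periodic, and $\chi(-1)=(-1)^{j+1}$. It follows that
$$R_\chi(X^{-1})=(-1)^jR_\chi(X)+\text{constant}.\tag{15}$$

The standard moment formula is
$$\int_{\mathbb Z_p^\times}x^n\,d\mu_\chi=(\chi(c)c^{n+1}-1)(1-\chi(p)p^n)L(-n,\chi)\qquad(n\ge1).$$
Comparing values at $X=\gamma^n$ for $n\equiv j\pmod{\varphi_0}$ gives
$$\int_{\mathbb Z_p^\times}\omega^j(x)X^{t(x)}\,d\mu_\chi=2\bigl(\theta(c)\langle c\rangle X^{t(c)}-1\bigr)F_\theta(X).\tag{16}$$

Put $\Delta=\mu_{p-1}$ and $\Gamma=1+q\mathbb Z_p$. Define
$$G_\theta(X)=\int_{\Delta\Gamma}\omega^j(x)X^{t(x)}\,d\mu_\chi.$$
For odd $p$, this is the integral in (16). For $p=2$, it is half that integral, by (15). In both cases $\overline G_\theta$ equals $\overline F_\theta$ times a nonzero element of $\Omega$. It therefore suffices to prove the independence statement for the $\overline G_\theta$.

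From now on everything is reduced to $\mathbb F$, and we omit the bars.

### 5.3. Linear independence

Suppose there is a nontrivial relation. After clearing denominators it takes the form
$$\sum_{\theta,a,b}\kappa(\theta,a,b)\,X^b\,G_\theta(X^a)=\sum_b\kappa(b)X^b.\tag{17}$$
The sums are finite, all $a$ are nonzero, and some $\kappa(\theta_0,a_0,b_0)$ is nonzero.

The measure with transform $X^bG_\theta(X^a)$ is supported on $b+a\mathbb Z_p$. On that ball it is
$$V\longmapsto\sum_{\eta\in\Delta}\eta^{j}\mu_\chi\bigl(g_{a,b,\eta}(V)\bigr),\qquad g_{a,b,\eta}(y)=\eta\,\gamma^{(y-b)/a}.$$

**Choice of a point.** We have $g_{a,b,\eta}'=g_{a,b,\eta}\log_p(\gamma)/a$. For two of these functions with different values of $a$, the ratio of the derivatives is injective on their common domain. It is therefore rational at only countably many points.

Choose $y\in b_0+a_0\mathbb Z_p$ outside all these countable sets, and outside the finite support of the right side of (17). Only the functions defined at $y$ contribute near $y$. Group them into classes, putting two in the same class if their ratio is a rational constant. Functions in different classes have derivatives at $y$ with irrational ratio.

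**Separating the classes.** For each class choose a function $\tilde g$ such that $\tilde g=r_g\,g$ for every member $g$, where the $r_g$ are integers prime to $p$. Write $[r]$ for multiplication by $r$. Then
$$\mu_\chi(g(V))=([r_g]_*\mu_\chi)(\tilde g(V)).$$
The transform of $[r]_*\mu_\chi$ is $R_\chi(X^r)$. For $p\nmid r$, partial fractions express this as a constant plus a linear combination of the functions $1/(1-zX)$ with $z\ne0,1$.

The constant corresponds to a mass at $0$, which does not contribute because $\tilde g$ takes unit values. Apply Lemma 5.1 to the functions $\tilde g$. It shows that, for each class separately,
$$\sum_{g=g_{a,b,\eta}\text{ in the class}}\ \sum_\theta\kappa(\theta,a,b)\,\eta^{j_\theta}R_{\chi_\theta}(X^{r_g})\in\mathbb F.\tag{18}$$

**The classes of $g_{a_0,b_0,\eta_0}$.** Let $\eta_0\in\Delta$. The members of the class of $g_{a_0,b_0,\eta_0}$ have the form
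$$u\,g_{a_0,b_0,\eta_0}=g_{a_0,\ b_0-a_0t(u),\ \eta_0\omega(u)},\qquad u\in\mathbb Q\cap\Delta\Gamma.$$
Only finitely many $u$ occur with a nonzero coefficient, and this set does not depend on $\eta_0$. Choose a positive integer $r$ prime to $p$ with $r/u\in\mathbb Z$ for all these $u$. Take $\tilde g=r\,g_{a_0,b_0,\eta_0}$. Then (18) becomes
$$\sum_{\theta,u}\kappa\bigl(\theta,a_0,b_0-a_0t(u)\bigr)\,\eta_0^{j_\theta}\,\omega(u)^{j_\theta}R_{\chi_\theta}(X^{r/u})\in\mathbb F.$$

This holds for every $\eta_0\in\Delta$. By orthogonality on $\Delta$, we may keep only those $\theta$ with $j_\theta\equiv j_{\theta_0}\pmod{p-1}$. By the hypothesis of Theorem B, their characters $\chi_\theta$ have distinct reductions. For $p=2$ this uses $\omega\equiv1\pmod2$.

By (15), replacing $u$ by $|u|$ changes a term only by a constant. Each value of $|u|$ occurs twice if $p$ is odd and once if $p=2$. This multiplicity is nonzero in $\mathbb F$. We obtain a finite relation
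$$\sum_{\chi}\ \sum_{v\ge1}\kappa'(\chi,v)\,R_\chi(X^v)\in\mathbb F,\tag{19}$$
in which $\kappa'(\chi_{\theta_0},r)\ne0$.

**Contradiction.** Relation (19) is an identity of rational functions, so we may expand it at $X=0$. Let $v_0$ be the least $v$ for which some $\kappa'(\chi,v)$ is nonzero. For a large prime $\ell$, the only $v$ that occurs and divides $v_0\ell$ is $v_0$. By (14), the coefficient of $X^{v_0\ell}$ gives
$$\sum_\chi\kappa'(\chi,v_0)\,\chi(\ell)=0.$$
Dirichlet's theorem on primes in progressions and the linear independence of distinct characters force all $\kappa'(\chi,v_0)$ to vanish. This contradiction proves the linear independence.

### 5.4. Transcendence

The coefficients of $\overline F_\theta$ lie in a finite field, say with $p^e$ elements. Hence
$$\overline F_\theta(X)^{p^{ei}}=\overline F_\theta\bigl(X^{p^{ei}}\bigr)\qquad(i\ge0).$$
We have just shown that these infinitely many elements are linearly independent over $\Omega$. So $\Omega(\overline F_\theta)$ has infinite degree over $\Omega$, and $\overline F_\theta$ is transcendental over $\Omega$. ∎
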